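\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\NS}{\mathop{\rm NS}}
\newcommand{\Fix}{\mathop{\rm Fix}}
\newcommand{\rank}{\mathop{\rm rk}}
\newcommand{\Br}{\widehat{\mathrm{Br}}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\LK}{\Lambda_{\mathrm{K3}}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\Al}{\mathfrak A}
\newcommand{\sm}[3]{\left(\begin{smallmatrix}#1&#2\\#2&#3\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

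\begin{document}

\title[Symplectic groups and heights of K3 surfaces]{Finite symplectic automorphism groups of K3 surfaces of given height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite groups acting symplectically on K3 surfaces of given finite height $h$ in characteristic $p$, for all $p$ and $h$ except when $p=2$ and $h$ is even. For tame groups there is no exception, and we also treat every Artin invariant. The answer is then given by the orbits of subgroups of $M_{23}$ and extends a theorem of Ohashi and Sch\"utt.
\end{abstract}

\maketitle

\section{Introduction}

Building on Nikulin's work \cite{Ni}, Mukai \cite{Mu} proved that the finite groups acting symplectically on complex K3 surfaces are the subgroups of $M_{23}$ with at least five orbits on $24$ letters. We call them \emph{Mukai groups}. In characteristic $p$, the tame groups (those of order prime to $p$) were restricted by Dolgachev and Keum \cite{DK1} and classified by Ohashi and Sch\"utt \cite[Thm.\ 1.1]{OS}, who realize all of them on the supersingular K3 surface of Artin invariant one.

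That surface is the smallest of twenty strata, given by the finite heights $h=1,\dots,10$ of the formal Brauer group $\Br$ and the Artin invariants $\sigma=1,\dots,10$. Existence in finite height is left open in \cite[\S2]{OS}. Our first result gives the classification on every stratum. Its case $\sigma=1$ is the theorem of Ohashi and Sch\"utt.

\begin{theorem}[tame case]\label{thm:tame}
Let $G$ be a finite group of order prime to $p$.
\begin{enumerate}
\item[(a)] $G$ acts symplectically on some K3 surface of finite height $h$ in characteristic $p$ if and only if it embeds into $M_{23}$ with at least $2h+3$ orbits.
\item[(b)] $G$ acts symplectically on some supersingular K3 surface of Artin invariant $\sigma$ in characteristic $p$ if and only if it embeds into $M_{23}$ either with at least $2\sigma+3$ orbits, or with $2\sigma+2$ orbits whose lengths satisfy
\begin{equation}\label{eq:Leg}
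\left(\frac{(-1)^{\sigma+1}\,l_1\cdots l_{2\sigma+2}}{p}\right)=-1 .
\end{equation}
In that case it acts symplectically on every such surface.
\end{enumerate}
\end{theorem}

For $p=2$, the symbol in \eqref{eq:Leg} is Kronecker's. Our second result removes the tameness assumption in finite height.

\begin{theorem}[wild case]\label{thm:wild}
Let $G$ be a finite group of order divisible by $p$ and let $h<\infty$. If $p=2$, assume that $h$ is odd. Then $G$ acts symplectically on some K3 surface of height $h$ in characteristic $p$ if and only if $(p,h)$ occurs in Table \ref{tab} and $G$ is contained in one of the groups given there.
\end{theorem}

\begin{table}[ht!]
$$
\begin{array}{c|c|l}
p&h&\text{groups}\\ \hline
2&1&\PGL_2(9),\ \PGL_2(7),\ \Sy_5\times2,\ \Sy_{4,3},\\
&&\Al_{4,3}\times2,\ \Sy_{3,3}\times2,\ N_{72},\ (7{:}3)\times2\\
&3&D_{12}\\
&5,7,9&2\\ \hline
3&1&\text{Mukai groups containing none of } 3^2,\ 2\times6,\ Q_{12}\\
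&2&3\times D_8,\ 3\times D_{10},\ \Al_4\times2^2,\ \SL_2(3)\circ Q_8\\
&4&2\times6\\
&6&6,\ 9\\
&8,10&3\\ \hline
5&1&\text{Mukai groups not containing } 5{:}4\\
&4&10,\ 15\\
&8&5\\ \hline
7&6&14\\ \hline
11&10&11
\end{array}
$$
\caption{Wild symplectic groups in finite height}\label{tab}
\end{table}

\begin{corollary}\label{cor}
The finite groups acting on ordinary K3 surfaces in characteristic $2$, symplectically or not, are exactly the subgroups of the eight groups listed for $(p,h)=(2,1)$.
\end{corollary}

Call an action \emph{strict} if it is trivial on $\Br$. Strict actions are symplectic, and we classify them for all $p$ and all finite $h$. In characteristic $2$ the result is as follows.

\begin{theorem}[characteristic $2$]\label{thm:2}
A group $G$ of even order acts strictly on some K3 surface of finite height $h$ in characteristic $2$ if and only if one of the following holds:
\begin{enumerate}
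\item $h=1$ and $G$ is a Mukai group whose Sylow $2$-subgroups embed into $D_8$;
\item $h=2$ and $G$ is one of $2,\ \Sy_3,\ D_{10},\ \Al_{3,3}$;
\item $h=3$ and $G$ is $2$ or $\Sy_3$.
\end{enumerate}
\end{theorem}

For $p=2$ and even $h$ we fall short of a full list. There every finite symplectic group has a strict normal subgroup with cyclic or quaternion quotient of $2$-power order, and we do not decide which extensions occur.

The proofs rest on a comparison with complex actions (Theorem \ref{thm:crit}), in which the height is governed by a $p$-adic Witt index. No crystalline Torelli theorem is needed for this comparison. We evaluate the index using orbit lengths and the tables of H\"ohn and Mason \cite{HM}. The non-strict actions are analysed in Sections \ref{s:odd} and \ref{s:two}, and explicit models follow in Section \ref{s:models}.

\begin{remark}
The wild groups in characteristic $11$, $7$ and $5$ were classified by Dolgachev--Keum \cite{DK2} (see also \cite{Sch}), Wang--Zheng \cite{WZ2} and Nukui \cite{Nu}, who also determines the heights. The lines $p\ge5$ of Table \ref{tab} are therefore not claimed as new, although we prove them along with the others. For automorphisms of order $p$ with K3 quotient, the heights were found by Matsumoto \cite{Ma}. Section \ref{s:lift} adapts lifting arguments of Lieblich--Maulik \cite{LM} and Jang \cite{Ja}.
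\end{remark}

\subsection*{Notation and conventions}
We work over an algebraically closed field $k$ of characteristic $p>0$, with Witt ring $W$. Actions on surfaces are faithful. Root lattices and the Leech lattice $\Lambda$ are negative definite, $U$ is the hyperbolic plane and $\LK=U^3\oplus E_8^2$. For a lattice $L$, we write $L_p=L\otimes\ZZ_p$, $A(L)=L^\vee/L$, and $l_p(L)$ for the length of $A(L)_p$. The invariant and coinvariant lattices are $L^G$ and $L_G$.

Groups are written as in \cite{OS}. Thus $n$ is cyclic of order $n$, $\Sy_{m,n}=\Sy_m\times\Sy_n$ has even part $\Al_{m,n}$, and $N_{72}=3^2{:}D_8$. The dihedral and binary dihedral groups of order $n$ are $D_n$ and $Q_n$, and $\circ$ is the central product.

\section{Lattice conditions}\label{s:lat}

For an even lattice $L$, let $w_p(L)$ be the largest $m$ such that $U_p^m$ embeds into $L_p$. Clearly $2w_p(L)\le\rank L-l_p(L)$. We use the following standard facts (see \cite{Kn}).
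\begin{enumerate}
\item[(L1)] An even unimodular $\ZZ_p$-lattice of rank $2m+1$ has $w_p=m$. One of rank $2m$ and determinant $d$ has $w_p=m$ (\emph{split}) or $w_p=m-1$ (\emph{non-split}), according as $\bigl(\frac{(-1)^md}{p}\bigr)$ is $1$ or $-1$, and this determines it. An even unimodular $\ZZ_p$-lattice embeds into any other of larger rank.
\item[(L2)] Two primitive embeddings of a lattice into an even unimodular $\ZZ_p$-lattice differ by an isometry. A summand $U_p$ can be cancelled.
\item[(L3)] If $M$ embeds into $L$ over $\RR$ and primitively over every $\ZZ_\ell$, then it embeds primitively into some lattice in the genus of $L$.
\end{enumerate}

We need Mukai's theorem in its lattice-theoretic form; see \cite[\S1 and Table 1]{HM}, \cite{Ha}, and the comparison of the two lists in \cite{BM}.

\begin{theorem}\label{thm:Mukai}
A lattice $S$ with an action of a finite group $G$ is the coinvariant lattice of a symplectic action on a complex K3 surface if and only if $S\cong\Lambda_G$ for some embedding $G\subset M_{23}$ with $r\ge5$ orbits.
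\end{theorem}

Here $r$ depends only on the abstract group, and all elements have order at most $8$. The lattice $S$ has rank $24-r$ and no roots, and $G$ acts trivially on $A(S)$. The lattice $\LK^G$ has signature $(3,r-5)$. Both $\Lambda_p$ and $(\LK\oplus U)_p$ are isomorphic to $U_p^{12}$, so (L2) gives
\begin{equation}\label{eq:U}
(\Lambda^G)_p\cong(\LK^G\oplus U)_p,\qquad w_p(\Lambda^G)=w_p(\LK^G)+1 .
\end{equation}
After inverting $2$, the Leech lattice becomes the permutation lattice $\langle-2\rangle^{24}$. If $l_1,\dots,l_r$ are the orbit lengths, we get
\begin{equation}\label{eq:orb}
\Lambda^G\otimes\ZZ[\tfrac12]\cong\langle-2l_1\rangle\oplus\dots\oplus\langle-2l_r\rangle .
\end{equation}

The \emph{closure} of $G$ is the kernel of $O(S)\to O(A(S))$. The closed groups are listed in \cite[Table 1]{HM}, and ``no.\ $n$'' refers to that table. Its genus symbols are those of $\Lambda^G(-1)$.

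\section{Lifting K3 surfaces with group actions}\label{s:lift}

We use freely that $\Aut(X)$ acts faithfully on $H^2(X,\QQ_\ell)$ \cite[Thm.\ 1.4]{Ke}, with the same character as on crystalline cohomology \cite{KM}. We also use the Tate conjecture for K3 surfaces over finitely generated fields \cite{MP,KMP}.

\begin{lemma}\label{lem:lift}
Let $X$ be a K3 surface and $M\subset\NS(X)$ a primitive sublattice such that $c_1\colon M\otimes k\to H^1(X,\Omega^1)$ is injective. Let a finite group $G$ act on $M$, fixing an ample class. Assume that it acts on $A(M)$ through a character $\chi\colon G\to\{\pm1\}$ and that $\ker\chi$ acts faithfully on $M$. Then $X$ has a lift to characteristic zero on which $G$ acts, inducing the given action on $M$. The induced action on $M^\perp$ and on $\Br$ is $\chi$.
\end{lemma}

\begin{proof}
By the assumption on $c_1$, the deformation space of $(X,M)$ is formally smooth over $W$ \cite{De}. So there is a projective lift. We descend its geometric generic fibre to a countable field and view it over $\CC$. Then $M$ is primitive in $\LK$, and the action extends to $\LK$ by $\chi$ on $M^\perp$. It preserves the Hodge structure and an ample class, so it is geometric by the Torelli theorem.

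After a finite base change, the action extends to the smooth family by \cite{MM}. It is faithful on the special fibre because it is faithful on cohomology. An automorphism of a formal group over a domain of characteristic zero is determined by its derivative, which here is $\chi$.
\end{proof}

\subsection{Finite height}
Let $X$ have height $h<\infty$. By \cite[II.7.2]{Il},
$$H^2_{\rm cris}(X/W)=H_<\oplus(P\otimes W)\oplus H_> .$$
Here $H_<$ is the Dieudonn\'e module of $\Br$, of rank $h$ and slope $1-1/h$. It is isotropic and dual to $H_>$. The unimodular $\ZZ_p$-lattice $P$ of rank $22-2h$ consists of the classes on which Frobenius acts by $p$. It contains $\NS(X)_p$ primitively \cite{De}. The line $H^0(\Omega^2)\subset H^2_{\rm dR}$ lies in $H_>/p$, so Lemma \ref{lem:lift} applies to $M=\NS(X)$.

\begin{lemma}\label{lem:P}
We have $P\cong U_p^{11-h}$.
\end{lemma}

\begin{proof}
Choose a lift of $X$. A Frobenius-invariant generator of $\bigwedge^{22}H^2_{\rm cris}(1)$ has norm $(-1)^h\det P$, up to squares. By the crystalline comparison theorem this is the determinant of $H^2(\QQ_p(1))$ of the generic fibre, which is $-1$.

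It remains to see that $P$ is even when $p=2$. The $A_{\rm inf}$-cohomology of the lift is free and specializes to both \'etale and crystalline cohomology, compatibly with cup products \cite{BMS}. Modulo $2$ it is a free module over a valuation ring. The pairing is alternating on the generic (\'etale) fibre, hence also on the special (de Rham) fibre. Now apply (L1).
\end{proof}

\begin{lemma}\label{lem:alg}
If a finite group $G\subset\Aut(X)$ acts on $\Br$ through $\chi\colon G\to\{\pm1\}$, then it acts through $\chi$ on $\NS(X)^\perp$ and on $A(\NS(X))$.
\end{lemma}

\begin{proof}
Let $V\subset H^2(X,\QQ_\ell(1))$ be the complement of the $\chi$-eigenspace. Spread out $(X,G)$ over a normal variety over a finite field so that the height is constant. Then $G$ acts through $\chi$ on the formal Brauer group of each fibre.

At a closed point, the characteristic polynomial of Frobenius on $V$ is rational and agrees with its crystalline counterpart \cite{KM}. The latter involves neither $H_<$ nor $H_>$. So the eigenvalues have absolute value one at every place, and they are roots of unity of bounded order. By the Tate conjecture at that point, Frobenius itself has bounded order on $V$. By Chebotarev's theorem the Galois image in $\mathrm{GL}(V)$ has finite exponent, so it is finite. The Tate conjecture now gives $V\subset\NS(X)\otimes\QQ_\ell$.

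Thus $G$ acts through $\chi$ on the complement of $\NS(X)$ in each $H^2(X,\ZZ_\ell(1))$. Comparing characters, the same holds in $P$. These lattices are unimodular and contain $\NS(X)$ primitively, which gives the claim on $A(\NS(X))$.
\end{proof}

\subsection{The strict subgroup}\label{ss:strict}
Let $G$ act symplectically on $X$, let $G_0$ be the kernel of its action on $\Br$, and put $Q=G/G_0$. The ring $\mathrm{End}(\Br)$ is the maximal order of a division algebra of degree $h$ over $\QQ_p$. Its units with derivative $1$ form a pro-$p$-group. Hence $Q$ is a cyclic or quaternion $p$-group, and an element of order $p^a$ in $Q$ forces $\varphi(p^a)\mid h$. In particular, tame symplectic actions are strict.

By Lemmas \ref{lem:lift} and \ref{lem:alg}, the closure of $G_0$ also acts strictly on $X$, and it is normalized by $G$. In order to bound $G$ we may therefore assume that $G_0$ is closed.

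\subsection{Supersingular surfaces}
If $X$ has Artin invariant $\sigma$, then $\NS(X)$ has determinant $-p^{2\sigma}$ and is unique in its genus. By \cite{Og,RS},
\begin{equation}\label{eq:ss}
\NS(X)_\ell\cong U_\ell^{11}\quad(\ell\ne p),\qquad\NS(X)_p\cong V\oplus V'(p),
\end{equation}
where $V,V'$ are even unimodular and $V$ is non-split of rank $22-2\sigma$. Thus $w_p(\NS(X))=10-\sigma$. The next bound goes back to Artin \cite{Ar1} and Ogus; we include a proof that is valid for all $p$.

\begin{lemma}\label{lem:ss}
If $N\subset\NS(X)$ has rank $22$ and determinant $-p^{2\sigma}$, then $c_1(N)$ spans a subspace of dimension at least $21-\sigma$ in $H^1(\Omega^1)$. An irreducible family whose geometric generic member has Artin invariant $\sigma$ has at most $\sigma-1$ moduli.
\end{lemma}

\begin{proof}
The module $N\otimes W$ has colength $\sigma$ in $H^2_{\rm cris}$. So its image in $F^1H^2_{\rm dR}$ has dimension at least $22-\sigma$, and passing to $F^1/F^2$ loses at most one dimension.

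For the second claim, let $X$ be a member of the family. Specialize the generic N\'eron--Severi lattice to $N\subset\NS(X)$ along a valuation ring dominating a formal branch of the base. The equations of the locus where $N$ deforms vanish in this ring, hence on the branch. The tangent space of that locus is the annihilator of $c_1(N)$, of dimension at most $\sigma-1$.
\end{proof}

\section{Comparison with complex actions}

\begin{proposition}\label{prop:ex}
Let $T\subset\LK$ be primitive of signature $(2,2h-2)$ with $T_p\cong U_p^h$. Then there is a K3 surface over $k$ of height $h$ with N\'eron--Severi lattice $N=T^\perp$.
\end{proposition}

\begin{proof}
Note that $N_p\cong U_p^{11-h}$. It suffices to find $X$ of finite height at least $h$ and an embedding $N\subset\NS(X)$ which is primitive away from $p$. Indeed, the ranks then force the height to be $h$ and the index to be finite, and $N$ is unimodular at $p$.

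\emph{The case $h\ge2$.} Let $X_0$ have Artin invariant one. By \eqref{eq:ss} and (L3), $N$ embeds primitively into $\NS(X_0)$. Using reflections, we may assume that $N$ contains a nef and big class. In an \'etale chart of the moduli stack of quasi-polarized K3 surfaces \cite{MP}, consider the locus through $X_0$ where $N$ deforms and the height is at least $h$.

This locus is cut out of the $20$-dimensional deformation space by $(22-2h)+(h-1)$ equations \cite{De,Ar1}. So it has a component of dimension at least $h-1$. Suppose that the generic member of this component has Artin invariant $\sigma$. Then $10-\sigma\ge w_p(N)=11-h$, and Lemma \ref{lem:ss} bounds the dimension by $h-2$. This is a contradiction, so a general member has finite height.

\emph{The case $h=1$.} By \cite{SI,Sh}, the complex K3 surface with transcendental lattice $T$ is
$$y^2=x^3-\frac{c_4}{48}x-\frac{c_6}{864}+t+\frac1t ,$$
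where $c_4^3=j_1j_2$ and $c_6^2=(j_1-1728)(j_2-1728)$. Here $j_1,j_2$ are the $j$-invariants of elliptic curves with complex multiplication in $\QQ(\sqrt{-\det T})$. Fix a place above $p$. For $p\ge5$ the equation is integral.

Let $p\le3$. Since $p$ splits in the above field, the two curves have ordinary reduction, so $j_1,j_2$ are units. Choose $a$ with $a^4=c_4$. The product of $c_6+a^6$ and $c_6-a^6$ is divisible by $1728$, and their difference is $2a^6$. Hence one of them is divisible by $864$. Replacing $a$ by $\sqrt{-1}\,a$ if necessary, $b=-(c_6+a^6)/864$ is integral, and the surface becomes
$$y^2+axy=x^3+b+t+1/t .$$

In all cases the reduction is an elliptic surface with fibres of type II$^*$ at $t=0,\infty$. Elsewhere $t+1/t-c$ vanishes to order at most two for every constant $c$, so the equation is minimal by Tate's algorithm. Thus the reduction is a K3 surface with rational double points. Simultaneous resolution \cite{Ar2} gives a K3 surface $X$ with $N\subset\NS(X)$. It is not supersingular, because $w_p(N)=10$.
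\end{proof}

For a character $\chi\colon G\to\{\pm1\}$, write $\LK^\chi$ for the $\chi$-eigenlattice.

\begin{theorem}\label{thm:crit}
For $h<\infty$ the following are equivalent.
\begin{enumerate}
\item $G$ acts on a K3 surface of height $h$ over $k$, inducing $\chi$ on $\Br$.
\item $G$ acts on a complex K3 surface, inducing $\chi$ on the $2$-form, such that $w_p(\LK^\chi)\ge h$ and, if $\chi$ is trivial, $\rank\LK^\chi>2h$.
\end{enumerate}
In particular, $G$ acts strictly in height $h$ if and only if it embeds into $M_{23}$ with
\begin{equation}\label{eq:crit}
r\ge2h+3\qquad\text{and}\qquad w_p(\Lambda^G)\ge h+1 .
\end{equation}
\end{theorem}

\begin{proof}
Assume (1). Lemmas \ref{lem:alg} and \ref{lem:lift} give a complex action with $\NS(X)^\perp\subset\LK^\chi$. By Lemma \ref{lem:P} and (L2) we have $w_p(\NS(X)^\perp)\ge h$. If $\chi$ is trivial, then $\LK^\chi$ also contains an ample class, so its rank exceeds $2h$.

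Assume (2). By weak approximation on a Grassmannian, the primitive sublattices $T\subset\LK^\chi$ with $T_p\cong U_p^h$ are dense among the real subspaces of signature $(2,2h-2)$. Put $N=T^\perp\subset\LK$.

We can choose $T$ so that the negative definite lattice $N_G$ has no roots. If $\chi$ is trivial, this is automatic. Otherwise no root of $(\LK)_G$ is orthogonal to all of $\LK^\chi$, since there is an invariant K\"ahler class. These roots define a locally finite arrangement in the space of positive planes in $\LK^\chi\otimes\RR$. We let $T\otimes\RR$ contain a plane outside it.

Proposition \ref{prop:ex} gives $X$ with $\NS(X)\cong N$. As $N_G$ has no roots, we may choose the isomorphism so that $N^G$ contains an ample class. Lemma \ref{lem:lift} then yields (1). The last statement follows from Theorem \ref{thm:Mukai} and \eqref{eq:U}.
\end{proof}

\section{Classification of strict wild actions}\label{s:strict}

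The index $w_p(\Lambda^G)$ can only grow when we pass to a subgroup.

\begin{proposition}\label{prop:strict}
Let $p$ be an odd prime dividing $|G|$. Then $G$ acts strictly in height $h$ if and only if $h=1$, $p\le5$ and $G$ is one of the Mukai groups described in Table \ref{tab}.
\end{proposition}

\begin{proof}
Let $G\subset M_{23}$ be a Mukai group, so that $p\le7$. By \eqref{eq:orb}, $w_p(\Lambda^G)$ is the Witt index of the diagonal form over $\FF_p$ given by the orbit lengths prime to $p$. Elements of order $3,5,7$ have $6,4,3$ fixed points, which gives index $2,2,1$. So \eqref{eq:crit} forces $h=1$ and $p\le5$. It remains to decide when the index equals $2$.

Let $C$ be a Sylow $p$-subgroup of $G$, with normalizer $N$. A $G$-orbit meets $\Fix(C)$ exactly when its length is prime to $p$. It then meets it in a single $N$-orbit, whose length is congruent to its own modulo $p$. We may thus work with the orbits of $N$ on $\Fix(C)$.

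For each of the four excluded groups there are at most three such orbits. The groups $3^2$ and $5{:}4$ would otherwise fix four letters, but they are not contained in $M_{20}$. For $2\times6$ and $Q_{12}$ the claim holds because elements of order $6$ have two fixed points.

Conversely, suppose that the excluded groups do not occur in $G$. As no element has order above $8$, we get $N\subset D_{10}$ for $p=5$ and $N\subset D_{12}$ for $p=3$. The groups $5$ and $D_{10}$ both have $r=8$, so for $p=5$ the lengths are $(1,1,1,1)$. For $p=3$, the group $N$ fixes one of the six points, so the lengths are $(1^6)$, $(1^4,2)$, $(1^2,2^2)$ or $(1^2,4)$. The last case would require $N=D_{12}$, for which $r-l_3=4$ by no.\ 18. All other cases give index $2$.
\end{proof}

\begin{proposition}\label{prop:strict2}
For $p=2$, a group of even order has an embedding satisfying \eqref{eq:crit} exactly in the cases of Theorem \ref{thm:2}.
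\end{proposition}

\begin{proof}
The table in \cite{HM} gives the following values.
$$
\begin{array}{c|c|ccc|cccc}
G&2&2^2&4&6&2^3&2\times4&Q_8&8\\ \hline
\text{no.\ of closure}&2&3&9&18&6&17&28,31&55\\
r-l_2(\Lambda^G)&8&4&4&4&2&2&2&2
\end{array}
$$
Hence \eqref{eq:crit} implies $h\le3$, and that all subgroups of order $8$ are dihedral. Every group of order $16$ has an abelian subgroup of order $8$, so the Sylow $2$-subgroups embed into $D_8$.

If $h\ge2$, they have order $2$ and are self-centralizing. An involution then inverts the normal complement, which is therefore abelian. Since $r\ge7$, this complement is $1,3,5$ or $3^2$. For $h=3$ we need $r\ge9$, which leaves $1$ and $3$.

Conversely, by Xiao's list \cite{Xi}, every group in Theorem \ref{thm:2}(1) lies in $\Al_7$ or in $N_{72}$. The lattice $\Lambda^{\Al_7}$ has rank $4$ and determinant $105$ (no.\ 108), so it has $w_2=2$. For $N_{72}$ the symbol is $4_1^{+1}3^{+2}9^{-1}$ \cite[Table 10.2]{Ha}. Its $2$-adic unimodular constituent is then $1^{+4}_{\rm II}$, so again $w_2=2$. For $\Sy_3$, $\Al_{3,3}$ and $D_{10}$ (nos.\ 7, 15, 20) that constituent is $1^{+8}_{\rm II}$, and $r=10,8,8$.
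\end{proof}

\section{Non-strict actions in odd characteristic}\label{s:odd}

Let $p$ be odd and $Q\ne1$, in the notation of \S\ref{ss:strict}. Then $p-1$ divides $h$. By Proposition \ref{prop:strict} the group $G_0$ is tame, so $G=G_0{:}Q$. Fix $g\in Q$ of order $p$. For a vector space $V$ with an action of $g$, put $d(V)=\dim(g-1)V$.

Let $\Gamma\subset G_0$ be normalized by $g$ and be one of the groups below. The root lattice $R$ of the singularities of $X/\Gamma$ is the same as over $\CC$ \cite{Xi,DK1}.
$$
\begin{array}{c|ccccc}
\Gamma&2&2^2&2^3&2^4&Q_8\circ Q_8\\ \hline
R&8A_1&12A_1&14A_1&15A_1&2D_4+9A_1\\
u&8&2&0&0&0
\end{array}
$$

\begin{lemma}\label{lem:bound}
We have $2h\le u+d(A(R))-2d(\Gamma^{\rm ab})$.
\end{lemma}

\begin{proof}
Let $Y$ be the minimal resolution of $X/\Gamma$ and $K=R^\perp\subset H^2(Y,\ZZ_2)$. Then $K\otimes\QQ\cong H^2(X,\QQ_2)^\Gamma$. The module $H_<\oplus H_>$ is fixed by $\Gamma$ and has no $g$-invariants, so $2h\le d(K\otimes\QQ)$. As $g$ has odd order, this number equals $d(K^\vee/2K^\vee)$.

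The smooth locus of $X/\Gamma$ has fundamental group $\Gamma$. So the primitive closure of $R$ corresponds to a subgroup $C\subset A(R)$ dual to $\Gamma^{\rm ab}$. Thus $K^\vee/2K^\vee$ maps onto $A(K)\cong C^\perp/C$, and $d(C^\perp/C)=d(A(R))-2d(\Gamma^{\rm ab})$. The kernel has dimension $22-\rank R-\dim A(R)+2\dim\Gamma^{\rm ab}=u$.
\end{proof}

\begin{proposition}\label{prop:odd}
$G$ is contained in a group listed for $(p,h)$ in Table \ref{tab}.
\end{proposition}

\begin{proof}
Assume that $G_0$ is closed. It has $r\ge2h+3$ orbits. The only closed groups with $r\ge11$ are $1,2,2^2,3$, with $r=24,16,12,12$. Moreover $Q$ has order $p$, except that $Q=9$ is possible for $(p,h)=(3,6)$. For $h\ge4$ it therefore suffices to exclude three cases.
\begin{itemize}
\item $2^2\times5$ with $h=4$. Each involution accounts for four nodes, so $g$ fixes all nodes. Lemma \ref{lem:bound} gives $2h\le2$.
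\item $18$ with $h=6$. Here $g$ is the cube of an element of order $9$, so it fixes all eight nodes. We get $2h\le8$.
\item $\Al_4$ with $h=4$. We get $2h\le2+8-4$.
\end{itemize}

Now let $(p,h)=(3,2)$. Lemma \ref{lem:bound} rules out the following.
\begin{enumerate}
\item[(i)] $g$ centralizes $\Gamma=2^3$. Each involution accounts for two nodes, so the bound is $0$.
\item[(ii)] $g$ has no fixed vectors on $\Gamma=2^4$. The bound is at most $10-8$.
\item[(iii)] $g$ acts non-trivially on both factors of $\Gamma=Q_8\circ Q_8$. The bound is at most $(4+6)-8$.
\end{enumerate}
The closed groups of order prime to $3$ with $r\ge7$ are
$$1,\ 2,\ 4,\ D_8,\ D_{10},\ 2^2,\ Q_8,\ 2^3,\ 2^4,\ Q_8\circ Q_8,\ 2\times D_8,\ 2^2\wr2 .$$
The first five have no automorphism of order $3$, so $G\subset3\times D_8$ or $3\times D_{10}$. The groups $2^2$ and $Q_8$ give subgroups of $\Al_4\times2^2$ and $\SL_2(3)\circ Q_8$, whatever the action of $g$. By (i)--(iii), the next three give $\Al_4\times2$, $\Al_4\times2^2$ and $\SL_2(3)\circ Q_8$.

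The group $2\times D_8$ has no automorphism of order $3$, so (i) excludes it. In $2^2\wr2$, the element $g$ preserves the subgroup $2^4$ and centralizes some $\tau$ outside it. The map $1+\tau$ identifies $2^4/Z$ with the centre $Z$, compatibly with $g$. So either (i) or (ii) applies.
\end{proof}

\section{Characteristic $2$, odd height}\label{s:two}

Let $p=2$ and let $h$ be odd. Then $Q\subset\{\pm1\}$, so Theorem \ref{thm:crit} applies to every symplectic action. Suppose $G=G_0.2$ and consider the corresponding complex action. Put $S=(\LK)_{G_0}$, $L=\LK^{G_0}$ and $T=\LK^\chi\subset L$. The condition to be decided is $w_2(T)\ge h$.

\subsection{Two applications of Smith theory}

\begin{lemma}\label{lem:Q8}
$Q_8$ does not act on an ordinary K3 surface $X$ in characteristic $2$.
\end{lemma}

\begin{proof}
By the Artin--Schreier sequence, $H^i(X,\FF_2)$ is $\FF_2$ for $i=0,2$ and zero otherwise. Let $Z$ be the fixed locus of the central involution $z$. The group acts freely on $X\setminus Z$, so $R\Gamma_c(X\setminus Z,\FF_2)$ is a perfect complex of $\FF_2[Q_8]$-modules (cf.\ \cite{Cr}).

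Hence $X$ and $Z$ have the same $\langle z\rangle$-equivariant Tate cohomology, and $H^*(Z,\FF_2)$ has dimension $0$ or $2$. It lies in degrees at most $1$. In both cases the perfect complex has cohomology of total dimension two, in degrees between $0$ and $2$. This forces $\widehat H^*(Q_8,\FF_2)$ to have period at most $3$, whereas its minimal period is $4$.
\end{proof}

\begin{lemma}\label{lem:Smith}
Let $\iota$ be an involution of a complex K3 surface.
\begin{enumerate}
\item[(a)] If $\iota$ centralizes a symplectic group $\Gamma=7{:}3$, then it acts trivially on the unimodular constituent of $(\LK^\Gamma)_7$.
\item[(b)] Let $\iota$ normalize a symplectic group $\Gamma=3^2$ and act on it with eigenvalues $1,\delta$. Then $\iota$ acts by $\delta$ on the unimodular constituent of $(\LK^\Gamma)_3$.
\end{enumerate}
Both constituents have rank one.
\end{lemma}

\begin{proof}
The ranks follow from nos.\ 52 and 15. Let $s\in\Gamma$ have order $q=7$ resp.\ $3$ and commute with $\iota$. The group
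$$D=\widehat H^0(\langle s\rangle,\LK)=\LK^s/q(\LK^s)^\vee$$
is the reduction of the unimodular constituent of $(\LK^s)_q$. It has dimension $\#\Fix(s)-2$ (nos.\ 52 and 4). By localization, the equivariant Tate cohomology of the surface in degree zero is the permutation module $\FF_q^{\Fix(s)}$. Counting dimensions in its spectral sequence, we get a filtration of this module with quotients $\FF_q$ (the constants), $D$ and $\FF_q$. It is equivariant for the centralizer of $s$.

(a) The group $7{:}3$ does not embed into $\SL_2(\CC)$, so it permutes the three fixed points of $s$ cyclically. Hence $\iota$ fixes all of them and acts trivially on $D$.

(b) Likewise $\Gamma/\langle s\rangle$ acts freely on the six fixed points. Over $\langle\Gamma,\iota\rangle/\langle s\rangle$, the permutation module is thus a sum $\Pi_1\oplus\Pi_2$ of uniserial projective modules of length three. We may assume that the constants form the socle of $\Pi_1$, whose factors are then $1,\delta,1$.

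Now $D$ has codimension one in $(\Pi_1/\FF_3)\oplus\Pi_2$. So it is either $\delta\oplus\Pi_2$ or a sum of two indecomposable modules of length two. The constituent in question gives a one-dimensional direct summand of $D$, which must be $\delta$.
\end{proof}

\subsection{The possible groups}

\begin{proposition}\label{prop:two}
$G$ is contained in a group listed for $(2,h)$ in Table \ref{tab}.
\end{proposition}

\begin{proof}
Assume that $G_0$ is closed. If $h\ge5$, then $G_0=1$ by \eqref{eq:crit} and Proposition \ref{prop:strict2}.

If $h=3$, then $G_0\subset\Sy_3$, so either $G\subset D_{12}$ or $G=\langle g\rangle$ has order $4$. In the latter case $g^2=-1$ on $S=E_8(2)$. So $g$ has trace zero on $S$, and $A(S)$ is a free $\FF_2[Q]$-module. Write $L_2=U_2^3\oplus M$ with $U_2^3\subset T_2$. Then $M/2M\cong A(S)$, so $g$ has trace zero on $M$ as well. Its Lefschetz number is $2-6<0$. This is impossible, since the fixed points of $g$ are isolated.

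Let $h=1$. By Proposition \ref{prop:strict2} and \cite{HM} there are $22$ possibilities for $G_0$, which we go through. If $G_0$ has trivial centre, then $G$ is either $G_0\times2$ or a subgroup of $\Aut(G_0)$.

\emph{$G_0=1,2,4,2^2,D_8$.} The groups of order $16$ containing $D_8$ are $D_8\times2$, $D_{16}$, $SD_{16}$ and $D_8\circ4$, and the last two contain $Q_8$. By Lemma \ref{lem:Q8}, $G$ lies in $D_8\times2\subset\Sy_5\times2$ or in $D_{16}\subset\PGL_2(7)$.

\emph{$G_0=\Sy_3,\Al_4,\Sy_4,D_{10},5{:}4,\Al_5,\Sy_5$.} Here $\Aut(G_0)\subset\Sy_5$, so $G\subset\Sy_5\times2$.

\emph{$G_0=3,D_{12}$.} Then $G$ is one of $6$, $\Sy_3$, $\Sy_3\times2^2$, $\Sy_3\times4$ or a semi-direct product $3{:}D_8$. All of these lie in $D_8\times\Sy_3\subset\Sy_{4,3}$.

\emph{$G_0=7{:}3,\Al_{3,3},\Sy_{3,3},\Al_{4,3}$.} The outer automorphism groups are $2,\Sy_4,2,\Sy_3$. Besides $G_0\times2$ we obtain $7{:}6\subset\PGL_2(7)$, the groups $\Sy_{3,3}$, $3^2{:}4$ and $N_{72}$, and $\Sy_{4,3}$.

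For the last four cases, note that if $\rank T=2$, then $T$ is positive definite and $T_2\cong U_2$. So $\det T\equiv7\bmod8$, and $\det T$ is not a power of $3$.

\emph{$G_0=N_{72}$.} Here $\rank T=2$, and $\det T$ has no prime factor above $3$. So this case does not occur.

\emph{$G_0=3^2{:}4$.} Then $G$ is $N_{72}$, $3^2{:}8\subset\PGL_2(9)$, $3^2{:}Q_8$ or $G_0\times2$. Lemma \ref{lem:Q8} excludes the third group. For the fourth, $T$ must have rank three, so $L^G=\ZZ l$. Lemma \ref{lem:Smith}(b) and the symbol $2_2^{+2}3^{+2}9^{-1}$ of no.\ 46 give $l^2\equiv2\bmod3$.

The vector $l$ lies in the complement of $U_2$ in $L_2$, which is $2$-modular. So $(l,L)=2\ZZ$, and integrality of the reflection in $l$ forces $l^2\mid4$. Thus $l^2=2$ and $(l/2)^2=\frac12$. But the elements of order two in $A(L)$ have squares $\frac32,\frac32,1$, a contradiction.

\emph{$G_0=L_2(7)$.} Since $T_2$ is unimodular, $L=T\oplus\ZZ l$. Now $\det L=196$ gives $\det T=7$ and $l^2=28$. The unimodular constituent of $L_7$ lies in $T_7$, so Lemma \ref{lem:Smith}(a) excludes $G_0\times2$. Hence $G=\PGL_2(7)$.

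\emph{$G_0=\Al_6$.} In the same way $\det L=180$ gives $\det T=15$ and $l^2=12$. An element $g\in G\setminus G_0$ acts on the anisotropic plane $A(S)_3\cong A(L)_3\cong\FF_3^2$ as the reflection fixing $l/3$.

Compare $g$ with an odd permutation $g_0$ acting on Mukai's surface $\sum x_i=\sum x_i^2=\sum x_i^3=0$ in $\PP^5$, which has the same lattice $S$ (no.\ 72). The element $g_0$ acts as the reflection fixing $l_0/3$, where $l_0^2=6$. The two axes have different norms, so they are neither equal nor orthogonal. Hence the reflections do not commute.

The module $S\otimes\QQ$ is the sum of three distinct absolutely irreducible representations, of dimensions $5,5,9$, and each extends to $\Sy_6$. If $G$ were $\Al_6\times2$ or $\Sy_6$, both $g$ and $g_0$ would act on it through $\{\pm1\}^3\times\Sy_6$. Their commutator would lie in $\Al_6$ and act trivially on $A(S)$, a contradiction. As $M_{10}$ contains $Q_8$, we conclude that $G=\PGL_2(9)$.
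\end{proof}

\subsection{Existence}

\begin{proposition}\label{prop:two-ex}
All groups listed for $p=2$ in Table \ref{tab} occur.
\end{proposition}

\begin{proof}
The group $N_{72}$ acts strictly. For $\Sy_5\times2$, take the Hessian quartic $e_1=e_4=0$ in $\PP^4$, where the $e_i$ are the elementary symmetric polynomials, together with the involution $x_i\mapsto1/x_i$. Its only singularities are the ten nodes where three coordinates vanish. It is ordinary, since $x_1\cdots x_5$ has coefficient $5$ in $e_1e_4$.

For the other groups we verify Theorem \ref{thm:crit}(2). The covering involution of a complex double plane has $w_2(T)=10$, which settles $G=2$. The double plane branched along $x^5y+y^5z+z^5x$ carries $(7{:}3)\times2$. Here $L_2\cong U_2^2$, so $T_2\cong U_2\oplus\langle-2\rangle$.

For nos.\ 7, 39, 72 and 77, the map $O(S)\to O(A(S))$ is onto \cite{HM}. Let $L$ be any lattice in the genus of the invariant lattice, and let $l\in L$ be a positive vector with integral reflection. Minus this reflection extends to the lattice $\LK$ glued from $S$ and $L$. By the Torelli theorem and the surjectivity of the period map, we obtain a complex action of some group $G_0.2$ with $T=l^\perp$. We use the following data.
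$$
\begin{array}{c|c|c|c|c}
G_0&L&l^2&w_2(T)&G\\ \hline
\Al_6&\sm218\oplus\langle12\rangle&12&1&\PGL_2(9)\\
L_2(7)&\sm214\oplus\langle28\rangle&28&1&\PGL_2(7)\\
\Al_{4,3}&U(3)\oplus\sm848&8&1&\Al_{4,3}\times2\\
\Al_{4,3}&U(3)\oplus\sm848&24&1&\Sy_{4,3}\\
\Sy_3&U\oplus U(3)^2\oplus A_2(2)&4&3&D_{12}
\end{array}
$$
In the first four lines, $l$ lies in the last summand. The first two groups are identified by the preceding proof. The next two are distinguished by Lemma \ref{lem:Smith}(b): the central involution of $\Al_{4,3}\times2$ has $\delta=1$, while a transposition in the factor $\Sy_3$ of $\Sy_{4,3}$ has $\delta=-1$.

In the last line, $l=2u+v$ with $u\in U$, $u^2=2$ and $v\in A_2(2)$, $v^2=-4$. The value of $w_2(T)$ comes from the following observation. Let $L_2=U_2^m\oplus V(2)$ with $V$ even unimodular, and let $l$ be primitive with $(l,L)\subset2\ZZ$. Then $(l,V(2))=2\ZZ_2$. So each basis vector of $U_2^m$ can be moved into $l^\perp$ by adding a vector of $V(2)$. This does not change the form $x^2/2$ modulo $2$, whence $w_2(l^\perp)=m$.

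Finally, Mukai and Ohashi \cite{MO} construct an action of $N_{72}$ on a complex Enriques surface which lifts to a symplectic action on the K3 cover. Its elements of order $1,2,3,6$ have Lefschetz numbers $12,4,3,1$ on the Enriques surface. Let $G_0=\Sy_{3,3}$ and let $G=G_0\times2$ include the covering involution. Averaging the Lefschetz numbers over $G_0$ gives $3$, so $L^G=\ZZ l$. We have $4\mid l^2$ because $l$ comes from the Enriques surface, and so $(l,L)\subset2\ZZ$. By no.\ 47, $L_2\cong U_2\oplus V(2)$, and the observation gives $w_2(T)=1$.
\end{proof}

\section{Explicit realizations}\label{s:models}

We realize the entries of Table \ref{tab} with $p$ odd and $h$ even.

\subsection{Characteristic $3$, height $2$}
Let $E\colon y^2=v^3-v$ be the supersingular elliptic curve, with its automorphism $v\mapsto v+1$. In each case it suffices to find the slope $1/2$ in $H^2$.

Let $E'$ be an ordinary elliptic curve. The Kummer surface of $E\times E'$ has this slope. The $2$-torsion translations and the automorphism of $E$ generate $\Al_4\times2^2$.

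For general $\lambda$, consider the quartic
$$x^3y-xy^3=z^4+\lambda z^2w^2+w^4 .$$
The group $\SL_2(3)\circ Q_8$ acts symplectically through the two pairs of variables. The quotient by $(z,w)\mapsto(-z,-w)$ is birational to the Kummer surface of $E\times E'$, where $E'$ is the ordinary curve branched at the zeros of the right hand side.

For $n=4,5$, the K3 surface $y^2=x^3-x+t^n+t^{-n}$ carries $3\times D_{2n}$, generated by $x\mapsto x+1$, $t\mapsto\zeta_nt$ and $(t,y)\mapsto(1/t,-y)$. It is birational to $(E\times C)/3$, where $C\colon u^3-u=t^n+t^{-n}$. By the Deuring--Shafarevich formula, $C$ has $3$-rank two. The group of order $3$ has no invariants on $H^1(C)$, and both its non-trivial characters occur in $H^1(E)$. So the invariants of $H^1(E)\otimes H^1(C)$ contain the slope $1/2$.

\subsection{Characteristic $3$, the groups $3$, $6$ and $2\times6$}
Let $\Gamma\subset\PGL_2$ be trivial, $\langle-t\rangle$ or $\langle-t,1/t\rangle$. Put $m=5,3,2$ respectively, so that $r=4m+4$. Consider the irreducible family of smooth Weierstrass models
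$$y^2=x^3-a(t)^2x+b(t),$$
where $a\neq0$ and $b$ are binary forms of degrees $4$ and $12$ which are invariant under the preimage of $\Gamma$ in $\SL_2$. Smoothness means that $b'\ne0$ at the zeros of $a$. The group $\Gamma\times\langle g\rangle$ acts symplectically, with $g\colon x\mapsto x+a$.

Let $U$ be spanned by the fibre and the zero section. The $g$-invariant classes are algebraic, since the quotient by $g$ is rational. All fibres are irreducible and $1+g+g^2$ kills the Mordell--Weil group, so $g$ has no invariants on $U^\perp$. By \S\ref{ss:strict} and \eqref{eq:crit}, the finite heights in the family are among $2,4,\dots,2m$.

For a supersingular member, write $\NS_3=U_3\oplus(\NS_\Gamma)_3\oplus K$. The group acts trivially on $A(\NS)$ \cite[Thm.\ 3.1]{OS}. So $A(\NS)=A(K)$, and this group is killed by $g-1$. As $K$ has rank $2m$ over $\ZZ_3[\zeta_3]$, we get $\sigma\le m$.

The forms $b$ depend on $13,7,4$ parameters. The parameters of $a$ are balanced by the substitutions $x\mapsto x+c(t)$. The remaining coordinate changes are a scaling and the centralizer of $\Gamma$ in $\PGL_2$, of dimension $3,1,0$. So the family has $2m-1$ moduli. By Lemma \ref{lem:ss}, its supersingular locus has codimension at least $m$.

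On an irreducible base of finite generic height, the locus of larger height is locally given by one equation. So if there is a supersingular member, we find a chain of irreducible subvarieties through it, of codimensions $0,\dots,m-1$, with strictly increasing finite generic heights. Then all of $2,4,\dots,2m$ occur.

For $|\Gamma|\le2$, take $a=t^4+1$ and $b=t^2$. The tame symplectic automorphism $(x,y,t)\mapsto(-x,-iy,it)$, with $i^2=-1$, inverts $g$. In finite height this would make $g$ strict, which it is not. So this member is supersingular.

For $\Gamma=2^2$, take $a=t^4+1$ and $b=t^4+t^8$. The automorphism $t\mapsto it$ commutes with $g$ and multiplies the $2$-form by $i$. So either this member is supersingular, or its height is divisible by $[\QQ_3(\zeta_{12}):\QQ_3]=4$. In both cases height $4$ occurs.

\subsection{The remaining cyclic groups}
Consider the following elliptic K3 surfaces over $\FF_p$; the last one is from \cite{DK2}.
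$$
\begin{array}{c|c|l|l}
p&G&\text{equation}&f\\ \hline
3&9&y^2=x^3-x+t^7-t^5&\\
5&10&y^2=x^3+(t^5-t)x&y^2/x-x^2\\
5&15&y^2+xy+(t^5-t)y=x^3&x^3/y-x-y\\
7&14&y^2=x^3+x^2+(t^7-t)x&y^2/x-x^2-x\\
11&11&y^2=x^3+x^2+t^{11}-t&y^2-x^3-x^2
\end{array}
$$
For $p\ge5$, the group is generated by $g\colon t\mapsto t+1$ and, if $p\le7$, the translation by $(0,0)$. For $p=3$ it is generated by $g\colon(t,x)\mapsto(t+1,x-t^2-t)$. By Propositions \ref{prop:strict} and \ref{prop:odd}, it suffices to show that these surfaces are not supersingular.

The group $\langle g\rangle$ acts freely on the affine surface, whose complement consists of the zero section and an additive fibre. So the trace of Frobenius on a faithful eigenspace of $g$ in $H^2$ is congruent modulo $p$ to the character sum of this torsor. On a supersingular surface that trace is divisible by $p$.

For $p=3$, the torsor is the Artin--Schreier--Witt cover $F(t,x)-(t,x)=(s,y^2)$ of the $(s,y)$-plane. The sum is $(1+\zeta_9+\zeta_9^{-1})(1+2\zeta_9^3)$, which has valuation $\frac13+\frac12<1$.

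For $p\ge5$, the sum is
$$\sum\zeta_p^{f}=\sum_j(\zeta_p-1)^j\sum\binom fj ,$$
taken over the points of $\FF_p^2$ where $f$ is defined. It has valuation below $1$ as soon as $\sum f^{p-2}\ne0$ in $\FF_p$. In each case a single monomial of $f^{p-2}$ contributes, namely $-3y^4$, $6x^4$, $20y^6$ and $756x^{10}y^{10}$. These coefficients are non-zero modulo $p$.

It remains to treat $(p,h)=(5,8)$. The nodal double sextic $y^2=x(t^5-t+x^4)$ has the commuting automorphisms $g\colon t\mapsto t+1$ and $(x,y)\mapsto(\zeta_8^2x,\zeta_8y)$. The second has order $8$ on the $2$-form. On a supersingular surface this order would divide $5^\sigma+1$ \cite[Thm.\ 2.1]{Ny}, so the height is finite. It is even because $\zeta_8\notin\QQ_5$, so $g$ is not strict. Hence $h$ is divisible by $[\QQ_5(\zeta_{40}):\QQ_5]=8$.

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm:tame}}
(a) The action is strict by \S\ref{ss:strict}. As $p\nmid|G|$, the lattice $(\Lambda^G)_p$ is unimodular of rank $r$. By (L1), the first condition in \eqref{eq:crit} implies the second.

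(b) For $\sigma=1$ this is \cite[Thm.\ 1.1]{OS}, so let $\sigma\ge2$. First let $G\subset M_{23}$ have $r\ge2\sigma+2$ orbits, and put $S=\Lambda_G$. Then $S_p$ is unimodular of rank $24-r$, and $S$ is primitive in $\LK$. By (L3) and \eqref{eq:ss}, $S$ embeds primitively into $\NS(X)$ if and only if $S_p$ embeds into $V$.

By (L1), this holds exactly when $r\ge2\sigma+3$, or when $r=2\sigma+2$ and $S_p$ is non-split. Since $S_p\oplus(\Lambda^G)_p\cong U_p^{12}$, the last condition means that $(\Lambda^G)_p$ is non-split. By \eqref{eq:orb}, $\det\Lambda^G$ equals $l_1\cdots l_r$ up to rational squares when $r$ is even. So the condition is \eqref{eq:Leg}.

Next let $S\subset\NS(X)$ be any primitive sublattice which is unimodular at $p$ and orthogonal to an ample class. Then $\rank S\le22-2\sigma<21-\sigma$. By Lemma \ref{lem:ss} there is an ample class $a\in S^\perp$ with $c_1(a)\ne0$ in $H^1(\Omega^1)$. The pairing is non-degenerate on $c_1(S)\otimes k$. So the primitive closure $M$ of $S\oplus\ZZ a$ satisfies the assumption on $c_1$ in Lemma \ref{lem:lift}.

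Suppose that $G$ satisfies the stated condition, and let $X$ be any surface of Artin invariant $\sigma$. We embed $S=\Lambda_G$ into $\NS(X)$. As $S$ has no roots, we may assume that it is orthogonal to an ample class. Lemma \ref{lem:lift} gives the symplectic action.

Conversely, let $G$ act symplectically on $X$ and put $S=\NS(X)_G$. By \cite[Thm.\ 3.1]{OS}, $G$ acts trivially on $A(\NS(X))$, hence on $A(S)$. By tameness $S_p^\vee$ has no non-zero quotient with trivial action, so $S_p$ is unimodular (cf.\ \cite{WZ1}). Lemma \ref{lem:lift} and Theorem \ref{thm:Mukai} give $G\subset M_{23}$ with $S\cong\Lambda_G$ and $r=24-\rank S\ge2\sigma+2$. The embedding criterion above completes the proof. \qed

\subsection{Proof of Theorems \ref{thm:wild} and \ref{thm:2}}
Theorem \ref{thm:2} is the combination of Theorem \ref{thm:crit} and Proposition \ref{prop:strict2}.

For odd $p$, Theorem \ref{thm:wild} follows from Propositions \ref{prop:strict} and \ref{prop:odd} and from Section \ref{s:models}. For $p=2$, the strict groups in height one lie in $N_{72}$ or in one of the maximal subgroups $\Al_6$, $L_2(7)$, $\Sy_5$, $\Al_{4,3}$ of $\Al_7$. Those in height three lie in $\Sy_3$. All of them are covered by Table \ref{tab}, and Propositions \ref{prop:two} and \ref{prop:two-ex} give the rest. \qed

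\subsection{Proof of Corollary \ref{cor}}
For an ordinary K3 surface in characteristic $2$ we have $\Aut(\Br)=\ZZ_2^\times$, so every automorphism is symplectic. Groups of even order are thus covered by Theorem \ref{thm:wild}. The non-trivial Mukai groups of odd order are $3$, $5$, $7$, $3^2$ and $7{:}3$, and they lie in $\PGL_2(9)$ or $\PGL_2(7)$. \qed

\end{document}
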